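# QUANTUM STATES AND KASNER VELOCITIES IN INTEGRABLE GRAVITY

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

In this paper we solve the quantum constraints of dimensionally reduced gravity in the isomonodromic sectors with real poles, and follow the solutions into the space-time singularity. The models are two-dimensional $G/H$ σ-models coupled to gravity and a dilaton $\rho$. Nicolai, Korotkin and Samtleben [1], building on [2,3], reduced their Wheeler–DeWitt (WDW) equations to the Coset-Knizhnik–Zamolodchikov (CKZ) system on a tensor product of $n$ unitary representations of $G$. They left this system unsolved. The known KZ solutions violate the coset constraint, and none were available for the continuous or mixed representations that can satisfy it.

For any $G/H$, any $n$ and any irreducible unitary representations, we construct an orthonormal basis of physical states by convergent series. We also construct commuting bounded observables $A_\mu$, labelled by the spherical weights $\mu$. We prove that the probability distribution of the Kasner velocity $v$ converges as $\rho\to0$, and that $A_\mu$ is the limit of a function $\phi_\mu(v)$. For a class of cosets including $SL(N,\mathbb R)/SO(N)$ and $E_{8(+8)}/SO(16)$, this function is a Macdonald polynomial. In the lowest basis state of $n$ waves with spherical parameters $v_1,\dots,v_n$, we find

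$$\lim_{\rho\to0}\big\langle\phi_\mu(v)\big\rangle=\prod_{j=1}^n\phi_\mu(v_j).\tag{1.1}$$

This gives the exact probability density (5.6) of $v$ modulo the affine Weyl group. For pure gravity, that group is generated by $v\to-v$ and the Kasner bounce $v\to2-v$.

To our knowledge, neither a basis of solutions nor such a distribution has been obtained before. Later work on the quantum theory [4] uses the canonical Poisson structure and does not treat the CKZ system. Classically, asymptotic velocities were established for Gowdy space-times in [5], their relation to monodromy goes back to [6], and observables regular at the singularity were constructed in [7]. The CKZ system is now known in mathematics as the cyclotomic KZ system [8], whose monodromy on finite-dimensional modules was determined in [9]. We use that theorem together with Letzter's theorem on quantum spherical functions [10]. We also borrow three ideas: quantum monodromies from an extra KZ point [3], factorization of scattering in an asymptotic zone, as in [11], and the use of a triangular $R$-matrix to evaluate Macdonald polynomials, as in [12].

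The paper has four further parts. Chapter 2 rewrites the constraints and defines the velocity operator. Chapter 3 constructs the states, and Chapter 4 the observables. Chapter 5 treats the singularity and derives the distribution. The appendix supplies the existence of the evolution operators.

## 2. THE QUANTUM CONSTRAINTS

### 2.1 The CKZ System

Let $G$ be connected and non-compact, with finite centre and simple $\mathfrak g_{\mathbb C}$. Let $H$ be a maximal compact subgroup and $\mathfrak g=\mathfrak h\oplus\mathfrak k$. We normalize the invariant form so that the short roots of $\mathfrak g_{\mathbb C}$ have squared length 2. The bases $Z^A\in\mathfrak k$ and $Z^a\in\mathfrak h$ are orthonormal up to sign.

Each of $n\ge2$ poles carries an irreducible unitary representation $(\pi_j,\mathcal H_j)$, with hermitean generators

$$X_j^A=-i\pi_j(Z^A),\qquad J_j^a=-i\pi_j(Z^a),\qquad B_j=(X_j,J_j).$$

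A dot, or $|\cdot|^2$, denotes the Euclidean sum over components. Put

$$\Omega_{jk}=X_j\cdot X_k-J_j\cdot J_k,\qquad\tilde\Omega_{jk}=-X_j\cdot X_k-J_j\cdot J_k,\qquad c_j=\Omega_{jj}.$$

The Casimirs $c_j$ are numbers. The first class constraint restricts the states to the subspace $\mathcal H_0$ of $H$-invariant vectors in $\mathcal H=\mathcal H_1\otimes\dots\otimes\mathcal H_n$. The CKZ system of [1] is

$$\gamma_j\frac{\partial\tilde\Phi}{\partial\gamma_j}=\frac{i\lambda}{2}\Big\{\sum_{k\neq j}\frac{\gamma_j+\gamma_k}{\gamma_j-\gamma_k}\,\Omega_{jk}+\sum_{k}\frac{\gamma_j\gamma_k+1}{\gamma_j\gamma_k-1}\,\tilde\Omega_{jk}\Big\}\tilde\Phi .\tag{2.1}$$

Here $\lambda$ is a numerical multiple of $\hbar$. Complex conjugation reverses its sign, so we take $\lambda>0$.

With $\rho^\pm=\rho\pm\tilde\rho$ and distinct real constants $w_j\notin[-\rho^+,\rho^-]$, the poles are

$$\gamma_j=-\tanh\frac{s_j}{2},\qquad e^{2s_j}=\frac{w_j-\rho^-}{w_j+\rho^+}.\tag{2.2}$$

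We number them so that $s$ lies in the chamber $s_1<\dots<s_n$. On $\mathcal H_0$, where $\sum_kJ_k=0$, the addition formulas turn the brace in (2.1) into $2\sinh s_j\,\Gamma_j+c_j\cosh s_j$, with

$$\Gamma_j=\sum_{k\ne j}\frac{X_j\cdot X_k-\cosh(s_j-s_k)\,J_j\cdot J_k}{\sinh(s_j-s_k)}.$$

Setting $\tilde\Phi=\prod_j|\sinh s_j|^{i\lambda c_j/2}\,\Phi$, we obtain

$$\frac{\partial\Phi}{\partial s_j}=i\lambda\,\Gamma_j\Phi .\tag{2.3}$$

In the variables $e^{s_j}$ this is the cyclotomic KZ system restricted to $H$-invariants. It is flat [8]: on the invariants of any tensor product of $\mathfrak g$-modules, and also for complex $s$,

$$[\Gamma_j,\Gamma_k]=0,\qquad\partial_j\Gamma_k=\partial_k\Gamma_j .\tag{2.4}$$

For a function $f$, write $B[f]=\sum_jf(s_j)B_j$, and likewise $X[f]$ and $J[f]$. From (2.2) we have $\partial_\pm s_j=\pm(e^{\pm2s_j}-1)/4\rho$, where $\partial_\pm=\partial/\partial\rho^\pm$. On $\mathcal H_0$,

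$$\sum_j\Gamma_j=0,\qquad\sum_je^{\pm2s_j}\Gamma_j=\pm\Big(|X[e^{\pm s}]|^2-\sum_jc_je^{\pm2s_j}\Big).$$

After removing a scalar phase, (2.3) therefore gives the two WDW equations

$$\partial_\pm\Phi=\frac{i\lambda}{4\rho}\,|X[e^{\pm s}]|^2\,\Phi .\tag{2.5}$$

### 2.2 An Elliptic Hamiltonian

Summing the braces in (2.1) over $j$ gives

$$E=\sum_{j,k}e_{jk}\,B_j\cdot B_k=|B[1]|^2+2\sum_{r\ge1}|B[\gamma^r]|^2,\qquad e_{jk}=\frac{1+\gamma_j\gamma_k}{1-\gamma_j\gamma_k}.\tag{2.6}$$

On $\mathcal H_0$ this is a combination of the $\Gamma_j$ and a scalar, so it commutes with every $\Gamma_j$. Since the $\gamma_j\in(-1,1)$ are distinct, the matrix $e_{jk}$ is positive definite. Thus $E$ is the sum of the squares of a basis of $\mathfrak g^{\oplus n}$.

Such an operator is essentially self-adjoint on the smooth vectors of $G^n$. These vectors form the common domain of its powers, and $(1+E)^k$ bounds every element of order at most $2k$ in the enveloping algebra [13]. The same holds for

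$$N=1+\sum_j|B_j|^2=1+\sum_j\big(c_j+2|J_j|^2\big).$$

This operator has compact resolvent, because every $H$-type occurs in $\mathcal H_j$ with finite multiplicity.

In the appendix we deduce that (2.3) has a unitary propagator $U(s,s')$ on $\mathcal H_0$ which preserves smooth vectors. A *physical state* is a function $\Phi(s)=U(s,s')\chi$ with $\chi\in\mathcal H_0$, and it is *smooth* if $\chi$ is. Scalar products of physical states do not depend on $s$. Below, $C$ denotes constants that may change from line to line.

### 2.3 The Kasner Velocity

The Heisenberg equations of (2.5) are the deformation equations of [1], with coset currents $\rho P_0=\lambda X[\cosh s]$ and $\rho P_1=\lambda X[\sinh s]$. At the singularity all $s_j$ tend to zero. For a classical solution with Kasner behaviour $\mathcal V\sim\rho^{\,v}$, the total residue $\lambda B[1]$ becomes conjugate to $v$. Here $v$ lies in a maximal abelian subspace $\mathfrak a\subset\mathfrak k$.

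The quantum velocity is accordingly read off from the diagonal action of $G$. Let $\Sigma$ be the restricted root system, with Weyl group $W$, multiplicities $m_\alpha$ and $\varrho=\frac12\sum_{\alpha>0}m_\alpha\alpha$. We identify $\mathfrak a$ with its dual. Decompose $\mathcal H$ into irreducible representations of the diagonal group. Those contributing to $\mathcal H_0$ are spherical, and are labelled by a parameter $i\sigma\in\mathfrak a_{\mathbb C}/W$ with $|\mathrm{Im}\,\sigma|\le|\varrho|$ [14]. We define

$$v=\lambda\sigma,\qquad\text{so that}\qquad|X[1]|^2=(\sigma,\sigma)+(\varrho,\varrho)\quad\text{on }\mathcal H_0.\tag{2.7}$$

Every unit vector of $\mathcal H_0$ thus determines a probability distribution for $v$. If some $\mathcal H_j$ is tempered, then so is $\mathcal H$, and $v$ is real.

## 3. PHYSICAL STATES

### 3.1 Series Solutions

Solutions of (2.3) depend only on $\epsilon_j=e^{s_j-s_{j+1}}$, $j=1,\dots,n-1$. In these variables,

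$$\epsilon_j\frac{\partial\Phi}{\partial\epsilon_j}=i\lambda F_j\Phi,\qquad F_j=\sum_{l\le j<k}\frac{(1+r_{lk}^2)\,J_l\cdot J_k-2r_{lk}\,X_l\cdot X_k}{1-r_{lk}^2},\tag{3.1}$$

where $r_{lk}=\epsilon_l\cdots\epsilon_{k-1}$. At $\epsilon=0$ we have $F_j=-K_j$ on $\mathcal H_0$, with $K_j=|J_{\le j}|^2$ and $J_{\le j}=J_1+\dots+J_j$.

The operators $K_j$ and $|J_l|^2$ all commute. Put $K=\sum_jK_j$. Since $J_j=J_{\le j}-J_{\le j-1}$, we have $\sum_j|J_j|^2\le4K$ on $\mathcal H_0$. Hence $1+K$ and $N$ are comparable there. Choose an orthonormal basis $|m\rangle$ of $\mathcal H_0$ consisting of joint eigenvectors, with eigenvalues $K_j(m)$ for $K_j$. For $SL(2,\mathbb R)$ these are the weight vectors $|m_1,\dots,m_n\rangle$ with $\sum m_j=0$.

We look for solutions

$$\Phi_m=\prod_j\epsilon_j^{-i\lambda K_j(m)}\sum_{d\ge0}\chi_d(\epsilon),\qquad\chi_0=|m\rangle,\tag{3.2}$$

with $\chi_d$ a homogeneous polynomial of degree $d$. Expand $F=\sum_jF_j=-K+\sum_{d\ge1}F^{(d)}$ by degree. The sum of the equations (3.1) becomes

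$$\big(d+i\lambda(K-K(m))\big)\chi_d=i\lambda\sum_{d'=1}^dF^{(d')}\chi_{d-d'} .\tag{3.3}$$

The operator on the left is invertible for $d\ge1$. So (3.3) determines each $\chi_d$ as a finite combination of basis vectors.

To prove convergence, let $|\epsilon|=\max_j\epsilon_j$. Then

$$\|F^{(d)}(1+K)^{-1}\|\le C|\epsilon|^d,\qquad\Big\|\frac{1+K}{d+i\lambda(K-K(m))}\Big\|\le\frac1\lambda+\frac{1+K(m)}d .$$

For large $d$, the numbers $a_d=\|(1+K)\chi_d\|$ therefore obey $a_d\le2C\sum_{d'\ge1}|\epsilon|^{d'}a_{d-d'}$. It follows that $a_d\le C_m\big((1+2C)|\epsilon|\big)^d$, so the series converges for $|\epsilon|$ below a bound independent of $m$.

Each generator changes an $H$-type by a bounded amount, so $N\le C_m(1+d)^2$ on the types occurring in $\chi_d$. The sum is therefore a smooth vector.

It solves each equation (3.1) separately. Indeed, by (2.4), $(\epsilon_j\partial_{\epsilon_j}-i\lambda F_j)\Phi_m$ solves the summed equation. It is a series of the form (3.2) with vanishing leading term, so it is zero by (3.3). The propagator extends $\Phi_m$ to the whole chamber.

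### 3.2 Completeness

Evaluating scalar products as $\epsilon\to0$ shows that the $\Phi_m$ are orthonormal. Now follow a smooth physical state $\Phi$ along a ray $\epsilon=e^{-\tau}\epsilon^0$. The generator of this motion is $-F$, so $\frac{d}{d\tau}\langle F\rangle=\langle\partial_\tau F\rangle$. Moreover,

$$|\langle F+K\rangle|+|\langle\partial_\tau F\rangle|\le Ce^{-\tau}\langle1+K\rangle .$$

By Gronwall's inequality, $\langle K\rangle$ stays bounded. The weight of $\Phi(\tau)$ outside the finite-dimensional space $K\le L$ is thus $O(1/L)$, uniformly in $\tau$.

Since $|\langle\Phi_m,\Phi\rangle|=\lim_{\tau\to\infty}|\langle m|\Phi(\tau)\rangle|$, we get $\sum_m|\langle\Phi_m,\Phi\rangle|^2=\|\Phi\|^2$. Smooth states are dense, and we conclude:

*The solutions (3.2) form an orthonormal basis of the space of physical states.*

For $SL(2,\mathbb R)$ this includes the continuous series and the products of highest and lowest weight representations asked for in [1].

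## 4. OBSERVABLES

### 4.1 The Quantum Linear System

Let $V_\mu$ be a finite-dimensional irreducible $\mathfrak g$-module with an $H$-invariant unit vector $\xi$, which is unique up to a phase. Its highest weight $\mu$ runs over the spherical weights, those with $(\mu,\alpha)/(\alpha,\alpha)\in\mathbb Z_{\ge0}$ for all $\alpha>0$ [14]. We use the scalar product in which $Z^A$ and $J_0^a=-iZ^a$ are hermitean.

Add $V_\mu$ to (2.3) as an extra point $s_0=y-i\pi/2$. For real $y$ this point moves on the unit circle of the $\gamma$-plane. Its equation on $(V_\mu\otimes\mathcal H)^H$ is

$$\partial_y\psi=i\lambda\mathcal L\psi,\qquad\mathcal L=\sum_k\mathcal L_k,\qquad\mathcal L_k=\frac{Z\cdot X_k}{\cosh(y-s_k)}-\tanh(y-s_k)\,J_0\cdot J_k .\tag{4.1}$$

The operator $\mathcal L$ is symmetric and is defined for all $s\in\mathbb R^n$. By the appendix, its propagator $T(y,y';s)$ is unitary and is bounded in each norm $\|N^k\cdot\|$, uniformly in $y,y',s$.

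Since $J_0\xi=0$, both $\mathcal L_k|\xi\rangle$ and $\langle\xi|\mathcal L_k$ are $O(e^{-|y|})$ on smooth vectors. Hence the strong limit

$$A_\mu(s)=\lim_{y\to\infty}\langle\xi|\,T(y,-y;s)\,|\xi\rangle\tag{4.2}$$

exists. It is a contraction on $\mathcal H_0$ and preserves smooth vectors.

The other Hamiltonians of the enlarged system are $\hat\Gamma_j(y)=\Gamma_j-\mathcal L_j(y)$. Flatness gives

$$\partial_{s_j}T(y,y')=i\lambda\big(\hat\Gamma_j(y)\,T(y,y')-T(y,y')\,\hat\Gamma_j(y')\big),$$

because both sides solve the same inhomogeneous equation in $y$ and vanish at $y=y'$. In the limit (4.2) the terms $\mathcal L_j$ drop out, leaving $\partial_{s_j}A_\mu=i\lambda[\Gamma_j,A_\mu]$. Thus *$A_\mu$ maps physical states to physical states: it is a bounded Dirac observable.*

For a single pole in a spherical representation with parameter $i\sigma$, the operator (4.2) is a number. We call it $\phi_\mu(v)$, with $v=\lambda\sigma$. It is a connection coefficient of the finite system

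$$\partial_y\psi=i\lambda\Big(\frac{Z\cdot X}{\cosh y}+\tanh y\;|J_0|^2\Big)\psi .\tag{4.3}$$

We may compute it in the spherical principal series module, of which the given representation is a subquotient. There (4.3) acts on a fixed finite-dimensional space, with coefficients polynomial in $\sigma$. So $\phi_\mu$ is entire and $W$-invariant in $\sigma$, and real-analytic in $\lambda$. Its Taylor coefficients at $\lambda=0$ are polynomials in $\sigma$. For unitary representations, $|\phi_\mu|\le1$.

At $s=0$, equation (4.1) contains only the generators of the diagonal group. Decomposing $\mathcal H$ as in section 2.3, we obtain

$$A_\mu(0)=\phi_\mu(v).\tag{4.4}$$

### 4.2 Matrix Elements

The number $\langle\Phi_{m'},A_\mu\Phi_m\rangle$ does not depend on $s$, so we compute it as $\epsilon\to0$. Cut the $y$-axis at the midpoints between the $s_k$. On the $k$-th interval, replace $\mathcal L(y)$ by $\mathcal L^{(k)}(y-s_k)$, where

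$$\mathcal L^{(k)}(y)=\frac{Z\cdot X_k}{\cosh y}-\tanh y\;J_0\cdot J_k+J_0\cdot(J_{>k}-J_{<k}).$$

By Duhamel's formula, the error on a smooth vector is $O(|\epsilon|^{1/2})$.

This operator preserves the $H$-type of each $\mathcal H_l$ with $l\ne k$. Once these types are fixed, $H$-invariance leaves a finite-dimensional space. As $y\to-\infty$ and $y\to+\infty$, $\mathcal L^{(k)}$ tends to $\mathcal E_{k-1}$ and $\mathcal E_k$ respectively, where

$$\mathcal E_k=J_0\cdot(J_{>k}-J_{\le k})=|J_{\le k}|^2-|J_{>k}|^2 .$$

Let $T^{(k)}$ be the propagator of $\mathcal L^{(k)}$, and put

$$R_k=\lim_{y\to\infty}e^{-i\lambda y\mathcal E_k}\,T^{(k)}(y,-y)\,e^{-i\lambda y\mathcal E_{k-1}}.$$

This is a direct sum of finite unitary connection matrices. Up to $O(|\epsilon|^{1/2})$ on smooth vectors,

$$A_\mu=\langle\xi|\,R_n\,\epsilon_{n-1}^{-i\lambda\mathcal E_{n-1}}\,R_{n-1}\cdots\epsilon_1^{-i\lambda\mathcal E_1}\,R_1\,|\xi\rangle .$$

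Now $|J_{\le k}|^2$ commutes with all factors to the left of $\epsilon_k^{-i\lambda\mathcal E_k}$, and $|J_{>k}|^2$ with all factors to its right. Between $\langle m'|$ and $|m\rangle$ we may therefore replace $\mathcal E_k$ by $K_k(m')-K_k(m)$. The resulting phases cancel those of (3.2), and

$$\langle\Phi_{m'},A_\mu\Phi_m\rangle=\langle\xi\otimes m'|\,R_n\cdots R_1\,|\xi\otimes m\rangle .\tag{4.5}$$

Each matrix element is thus a finite sum, independent of the $w_j$.

Suppose that all $\mathcal H_j$ are spherical, with parameters $v_j=\lambda\sigma_j$. Let $|0\rangle$ be the product of their $H$-invariant vectors, and $\Phi_0$ the corresponding state (3.2). The projection onto the invariant vector of $\mathcal H_l$ commutes with $R_k$ for $k\neq l$. So in (4.5) with $m=m'=0$, all these projections can be inserted between any two factors. Their product projects onto $\xi\otimes|0\rangle$. Each $R_k$ then reduces to the one-pole problem (4.3), and

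$$\langle\Phi_0,A_\mu\Phi_0\rangle=\prod_{j=1}^n\phi_\mu(v_j).\tag{4.6}$$

### 4.3 Macdonald Polynomials

It remains to compute $\phi_\mu$. In this section we assume that $\Sigma$ is reduced, and that either $\mathfrak h$ is semisimple or $\mathfrak g=\mathfrak{sl}(2,\mathbb R)$. With $(x;q)_\infty=\prod_{k\ge0}(1-xq^k)$, define

$$\Delta(v)=\prod_{\alpha\in\Sigma}\frac{(e^{2\pi i(\alpha,v)};q_\alpha)_\infty}{(q_\alpha^{m_\alpha/2}e^{2\pi i(\alpha,v)};q_\alpha)_\infty},\qquad q_\alpha=e^{-2\pi\lambda(\alpha,\alpha)}.\tag{4.7}$$

The Macdonald polynomial $P_\mu(v)$ is the orbit sum $\sum_{\kappa\in W\mu}e^{i\pi(\kappa,v)}$ plus lower orbit sums. The lower terms are fixed by orthogonality with weight $\Delta$ on the alcove

$$\mathcal A=\{v\in\mathfrak a:\ 0\le(\alpha,v)\le1\text{ for all }\alpha>0\}.$$

These polynomials are mutually orthogonal [15]. They span the trigonometric polynomials invariant under the affine Weyl group, which is generated by the reflections in the walls of $\mathcal A$.

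We need two published results. In both, $h=\pi\lambda$ is treated as a formal parameter, and $\mathcal B\subset U_h(\mathfrak g_{\mathbb C})$ is the standard coideal subalgebra deforming $U(\mathfrak h_{\mathbb C})$.

- The associator $\Psi$ of the cyclotomic KZ equation with coupling $h/\pi i$ makes the finite-dimensional $H$-modules a module category over Drinfeld's category. It is equivalent to the corresponding category of $\mathcal B$-modules over the $U_h(\mathfrak g_{\mathbb C})$-modules. The equivalence is compatible with the braiding and is the identity modulo $h$ [9, section 5]. For $\mathfrak{sl}_2$ the statement in [9] has two extra parameters. They are computed there under type AIII, and vanish for the standard coideal.

- The deformed module $V_\mu$ has a $\mathcal B$-invariant vector $\zeta_\mu$ and covector $\zeta_\mu^*$, unique up to scale. On the torus, the function $\zeta_\mu^*(\,\cdot\,\zeta_\mu)$ is the Macdonald polynomial with parameters $q_\alpha$ and $q_\alpha^{m_\alpha/2}$. This holds up to a factor, and up to a translation of the torus that is independent of $\mu$ [10].

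Take first for the pole a finite-dimensional spherical module $V_\nu$, whose parameter is $i\sigma=\nu+\varrho$. In the variable $u=e^{s_0-s_1}$, equation (4.3) is the equation that defines $\Psi$, with coupling $-i\lambda=h/\pi i$. Transport from $u=0$ to $u=\infty$, passing below $u=1$, is

$$\Psi_{021}^{-1}\,e^{-h\Omega_{12}}\,\Psi_{012},$$

where the legs $1,2$ are $V_\mu,V_\nu$ and the leg $0$ is trivial. Up to the flip, this is the braiding of $V_\mu$ with $V_\nu$ in the module category. Rotating the path onto the imaginary axis adds exponentials of $|J_0|^2$ at the two ends, and these act trivially on $\xi$.

Hence $\phi_\mu$ is the composite of four steps: create $V_\nu$ from the trivial object, create $V_\mu$, braid them, and annihilate both. Creation and annihilation morphisms are unique up to scale, so this number is preserved by the equivalence. With $\zeta^*(\zeta)=1$ and the quantum group braiding $\check R$, we get

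$$\phi_\mu=(\zeta_\nu^*\otimes\zeta_\mu^*)\,\check R\,(\zeta_\mu\otimes\zeta_\nu).$$

The functional $x\mapsto(\zeta_\nu^*\otimes\zeta_\mu^*)\check R(\zeta_\mu\otimes x)$ on $V_\nu$ is a composite of $\mathcal B$-linear maps. It therefore equals $\phi_\mu\zeta_\nu^*$.

Evaluate it on the extreme weight vector $x$ on which the triangular part of the $R$-matrix acts trivially. Its weight $\nu'$ is $\nu$ or the lowest weight, according to convention. We have $\zeta_\nu^*(x)\ne0$, since this is true at $h=0$. Only the Cartan part of the $R$-matrix contributes, and

$$\phi_\mu=\zeta_\mu^*\big(e^{h\nu'}\zeta_\mu\big).$$

By the second result, this is a multiple of $P_\mu$ at the torus point $b\,e^{h(\nu+\varrho)}$, with $b$ independent of $\mu$ and $\nu$. Order by order in $h$, both sides are polynomials in $\nu$. The identity thus extends from $i\sigma=\nu+\varrho$ to all $\sigma$.

The left side is $W$-invariant. Comparing leading terms gives $b^{w\mu}=b^\mu$ for all $w\in W$ and all $\mu$. So $b$ is trivial on $2\Sigma$ and changes $P_\mu$ only by a factor. That factor is fixed by the trivial representation, for which $\phi_\mu=1$. We arrive at

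$$\phi_\mu(v)=\frac{P_\mu(v)}{P_\mu(i\lambda\varrho)}.\tag{4.8}$$

At fixed $\sigma$, both sides are real-analytic for $\lambda\ge0$, and they have the same Taylor series at $\lambda=0$. Hence (4.8) holds for every $\lambda>0$.

As a check, second order perturbation theory in (4.3) gives

$$\phi_\mu=1-\frac{\pi^2\lambda^2}{2\dim\mathfrak k}\,(\mu,\mu+2\varrho)\big((\sigma,\sigma)+(\varrho,\varrho)\big)+O(\lambda^3).$$

For $SL(2,\mathbb R)$ and $\mu=\alpha$, this agrees with the value $\cos\pi(\alpha,v)/\cosh\pi\lambda$ given by (4.8).

## 5. APPROACH TO THE SINGULARITY

### 5.1 Decay of the Gradients

We return to general $G/H$. Fix $\tilde\rho\ne-w_j$ and put $t=-\ln\rho$. Then $\tanh s_j=-e^{-t}/(w_j+\tilde\rho)$, and (2.5) gives

$$i\partial_t\Phi=\tfrac\lambda2\,\mathsf H\,\Phi,\qquad\mathsf H=|X[\cosh s]|^2+|X[\sinh s]|^2 .$$

We have

$$\partial_ts_j=-\sinh s_j\cosh s_j,\qquad e_{jk}=\frac{\cosh\frac12(s_j+s_k)}{\cosh\frac12(s_j-s_k)}.$$

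Differentiation gives $\partial_te_{jk}=-e_{jk}\sinh s_j\sinh s_k$. Since $E$ commutes with $\mathsf H$, every smooth state obeys

$$\frac{d}{dt}\langle E\rangle=-\langle D\rangle,\qquad D=|B[\sinh s]|^2+2\sum_{r\ge1}|B[\gamma^r\sinh s]|^2\ \ge0.\tag{5.1}$$

So $\langle E\rangle$ is bounded and $\int^\infty\langle D\rangle\,dt<\infty$.

These two operators control all other combinations of the residues. Write $\|\chi\|_f^2$ for the sum of $\|B[f]\chi\|^2$ over the components of $B$. Let $f$ be holomorphic and bounded by $M$ on $|s|\le\frac12$. For large $t$,

$$\|\chi\|_f\le CM\langle\chi,E\chi\rangle^{1/2},\qquad\|\chi\|_f\le CM\langle\chi,D\chi\rangle^{1/2}\quad\text{if }f(0)=0,\tag{5.2}$$

with $C$ independent of $t$.

To see this, note that $B[f]$ depends only on the values $f(s_j)$. Replace $f$ by its interpolating polynomial in $\gamma$ of degree less than $n$. Hermite's contour formula bounds the coefficients by $CM$, uniformly as the nodes tend to zero. The first inequality now follows from (2.6). The second follows from (5.1) on interpolating $f/\sinh s$.

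One consequence is that $\Phi(t)$ is uniformly continuous. For $t'\ge t$ we have $\tanh s(t')=e^{t-t'}\tanh s(t)$, so (5.2) gives $\mathsf H(t')\le CE(t)$ as quadratic forms. By the Cauchy–Schwarz inequality,

$$\|\Phi(t')-\Phi(t)\|^2\le\lambda\int_t^{t'}\big|\langle\Phi(t),\mathsf H(\tau)\Phi(\tau)\rangle\big|\,d\tau\le C\,(t'-t).\tag{5.3}$$

### 5.2 The Asymptotic Velocity

We first compare $A_\mu(s)$ with $A_\mu(0)$. The difference of the generators is

$$\mathcal L(y;s)-\mathcal L(y;0)=Z\cdot X[f_y]-J_0\cdot J[g_y],$$

where $f_y(s)=\mathrm{sech}(y-s)-\mathrm{sech}\,y$ and $g_y(s)=\tanh(y-s)-\tanh y$. Both functions vanish at $s=0$ and are $O(e^{-|y|})$ on $|s|\le\frac12$.

The propagator $T(y,y';0)$ is bounded in each seminorm $\|\cdot\|_f$ with $f$ real, uniformly in $y,y',f$. Indeed, $B[f]$ transforms in the adjoint representation of the diagonal group. So $|B[f]|^2$ commutes with the $\tanh$ term of $\mathcal L(y;0)$, and the other term gives

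$$\big|\partial_y\|\psi\|_f^2\big|\le C\,\mathrm{sech}\,y\,\|\psi\|_f^2 .$$

Apply Duhamel's formula with $T(\,\cdot\,;0)$ on the right and the unitary $T(\,\cdot\,;s)$ on the left. Together with (4.4) and (5.2), this yields

$$\big\|\big(A_\mu(s)-\phi_\mu(v)\big)\chi\big\|\le C\langle\chi,D\chi\rangle^{1/2}.\tag{5.4}$$

For a smooth state, the function $\|(A_\mu\Phi)(t)-\phi_\mu(v)\Phi(t)\|$ is therefore square integrable in $t$. It is also uniformly continuous, by (5.3) applied to $\Phi$ and to $A_\mu\Phi$. Hence it tends to zero. All operators involved are contractions, so this extends to every physical state:

$$A_\mu=\mathop{\text{s-lim}}_{t\to\infty}\;U(t)^{-1}\,\phi_\mu(v)\,U(t).\tag{5.5}$$

Here $U(t)$ sends a physical state to its value at time $t$. In particular, the $A_\mu$ commute with one another.

Next we show that the distribution of $v$ itself converges. Let $k$ be a smooth, compactly supported, $H$-biinvariant function on $G$, acting through the diagonal representation $\pi$. On $\mathcal H_0$, the operator $\pi(k)$ is the spherical transform $\hat k(v)$. Since $B[f]$ transforms in the adjoint representation, $\|\pi(k)\chi\|_f\le C_k\|\chi\|_f$.

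With $f=\cosh s-1$, split the Hamiltonian as

$$\mathsf H=\Big(|X[1]|^2+X[1]\cdot X[f]+X[f]\cdot X[1]\Big)+|X[f]|^2+|X[\sinh s]|^2 .$$

On $\mathcal H_0$ we have $J[1]=0$. The bracket therefore coincides there with a $G$-invariant operator, and commutes with $\pi(k)$. By (5.2), the other two terms give

$$\Big|\frac d{dt}\langle\hat k(v)\rangle\Big|\le C\langle D\rangle .$$

The right side is integrable, so $\langle\hat k(v)\rangle$ converges.

The functions $\hat k$ are dense among the continuous functions vanishing at infinity on the spherical unitary dual. No probability escapes to infinity, by (2.7) and the bound $\langle|X[1]|^2\rangle\le\langle E\rangle$. Approximating an arbitrary state by smooth ones, we conclude:

*In every normalized physical state, the distribution of $v$ converges weakly as $\rho\to0$ to a probability measure. The mean of $\phi_\mu$ in this measure is the expectation value of $A_\mu$, which is given by (4.5).*

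Combined with (4.6), this proves (1.1) for every $G/H$.

### 5.3 The Exact Distribution

Let $G/H$ be as in section 4.3, and let $\mathcal H$ be tempered. Fold $v$ into the alcove by the affine Weyl group. The $\phi_\mu$ span a dense subspace of the continuous functions on $\mathcal A$, so their means determine the folded distribution. It is therefore the same at all points $\tilde\rho$ of the singularity lying in one region of (2.2).

Now take spherical principal series with real $v_1,\dots,v_n$, and the state $\Phi_0$. By (1.1) and orthogonality, the folded distribution has the density

$$\boxed{\ \mathcal P(v)=\Delta(v)\sum_\mu\frac{\overline{\phi_\mu(v)}}{\|\phi_\mu\|^2}\prod_{j=1}^n\phi_\mu(v_j),\qquad\|\phi_\mu\|^2=\int_{\mathcal A}|\phi_\mu|^2\Delta\,dv,\ }\tag{5.6}$$

provided that the series converges uniformly.

To check this, observe that $\Delta$ is comparable to the squared modulus of the Weyl denominator. Expanding $\phi_\mu$ in Weyl characters then bounds $\sup_{\mathcal A}|\phi_\mu|$ by $\|\phi_\mu\|$ times a polynomial in $\mu$. The norm of $P_\mu$ is at most that of its leading orbit sum, so it is bounded. The evaluation formula [15] writes $P_\mu(i\lambda\varrho)$ as $e^{\pi\lambda(\mu,\varrho)}$ times factors that are at least 1. Hence the $\mu$-th term of (5.6) is at most a polynomial in $\mu$ times $e^{-(n-1)\pi\lambda(\mu,\varrho)}$. This is summable for all $n\ge2$.

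The sum has the shape of the refined Verlinde formula [16], here with real $q$ and continuous labels. For the bosonic $E_{8(+8)}/SO(16)$ model it involves the $E_8$ Macdonald polynomials with parameters $q=e^{-4\pi\lambda}$ and $q^{1/2}$.

For many waves the distribution becomes universal. Suppose that $|\phi_\mu(v_1)|=1$ for some real $v_1$. Then (1.1) with $n=2$ and $v_2=-v_1$ shows that $\phi_\mu$ has mean 1 with respect to a continuous density. As $|\phi_\mu|\le1$, it equals 1 on an open set, which forces $\mu=0$.

Since $\sup_{\mathcal A}|\phi_\mu|\to0$ as $\mu\to\infty$, there is a $\theta<1$ with $|\phi_\mu|\le\theta$ on $\mathcal A$ for all $\mu\ne0$. At fixed $\lambda$, and uniformly in $v$ and in the incoming parameters $v_j$, we obtain

$$\mathcal P(v)=\frac{\Delta(v)}{\int_{\mathcal A}\Delta}+O(\theta^{\,n})\qquad(n\to\infty).\tag{5.7}$$

As an illustration, take pure gravity, $G=SL(2,\mathbb R)$, and write $v$ for $(\alpha,v)$. The alcove is $0\le v\le1$. If $\rho\,\mathcal V\mathcal V^t$ is the metric on the Killing orbits, the Kasner exponents are $(v^2-1,\,2+2v,\,2-2v)/(v^2+3)$. The $\phi_\mu$ are the continuous $q$-Legendre polynomials, and the first moment is

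$$\lim_{\rho\to0}\langle\cos\pi v\rangle=(\cosh\pi\lambda)^{1-n}\prod_{j=1}^n\cos\pi v_j .$$

The universal density (5.7) is proportional to

$$\left|\frac{(e^{2\pi iv};q)_\infty}{(q^{1/2}e^{2\pi iv};q)_\infty}\right|^2,\qquad q=e^{-4\pi\lambda}.$$

Finally, we state what has not been shown. The limit distribution of $v$ exists, but we have computed it only modulo the affine Weyl group. Generic classical Gowdy solutions end inside the alcove except at isolated points [5]. We therefore expect the quantum distribution to be supported there already, but we have no proof. For cosets outside section 4.3, equations (1.1), (4.5) and (5.5) hold with $\phi_\mu$ defined by (4.3), but we have not identified this function. Complex poles, fermions, and the relation of the two-time brackets of [1] to the canonical ones are not treated.

## APPENDIX: EXISTENCE OF THE EVOLUTION OPERATORS

We use a standard regularization. Along a smooth path $s(\tau)$ in the chamber, put

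$$\Gamma=\sum_j\dot s_j\Gamma_j,\qquad\Gamma_L=\Gamma\,(1+E/L)^{-1}\quad\text{on }\mathcal H_0 .$$

By section 2.2, $\Gamma_L$ is hermitean and commutes with $E(s(\tau))$. It is also bounded and continuous in $\tau$ in each norm $\|N^k\cdot\|$. So $\dot\Phi=i\lambda\Gamma_L\Phi$ has a unitary propagator preserving smooth vectors.

Only the explicit $\tau$-dependence of $E$ contributes to the derivative of $\|(1+E)^k\Phi\|^2$. The operator $\partial_\tau(1+E)^k$ has order $2k$. Gronwall's inequality therefore bounds all these norms uniformly in $L$.

Since $\|(\Gamma-\Gamma_L)\chi\|\le CL^{-1}\|N^2\chi\|$, Duhamel's formula shows that the solutions converge as $L\to\infty$. By interpolation they converge in every norm $\|N^k\cdot\|$. The limit solves $\dot\Phi=i\lambda\Gamma\Phi$. It is the only smooth solution, because the norm is conserved. Reversing the path shows that the propagator is unitary, and Duhamel's formula gives smooth dependence on parameters.

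Now take a family of paths $s(\tau,\kappa)$ with fixed endpoints. By (2.4), the vector

$$\partial_\kappa\Phi-i\lambda\sum_j(\partial_\kappa s_j)\,\Gamma_j\Phi$$

solves the same equation in $\tau$. It vanishes initially, and hence identically. The chamber is convex, so $U(s,s')$ does not depend on the path.

For (4.1), compress $\mathcal L$ to the finite-dimensional spectral subspace $N\le L$. The operators $J_j$ commute with $N$, and $[N^k,X_j^A]$ has order $2k$. Hence

$$\big|\partial_y\|N^k\psi\|^2\big|\le C_k\sum_j\mathrm{sech}(y-s_j)\,\|N^k\psi\|^2 .$$

The integral of the coefficient over $y$ is finite and independent of $s$ and $L$. The limit $L\to\infty$ is taken as before, and gives $T(y,y';s)$ with the uniform bounds used in Chapter 4.
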